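\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MM}{\mathsf{M}^2}
\newcommand{\amp}{\mathcal{M}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\ellbar}{\bar\ell}

\begin{document}

\title{Electroweak Boson Emission as the Dominant Annihilation Channel
for Dark Matter with Any Spectrum of Scalar Mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The annihilation of gauge-singlet Majorana dark matter to light leptons is
helicity suppressed, leaving only a $p$-wave rate $bv^2$. $W/Z$
bremsstrahlung is known to overcome this suppression when the exchanged
scalar is not much heavier than the dark matter. We derive a Ward identity
which expresses the tree-level $s$-wave amplitude, for any number of gauge
and Higgs bosons and any set of scalar mediators, as one insertion of the
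force acting on the mediator. We then obtain sharp upper and lower bounds on
the $s$-wave rate $a_g$ from gauge boson bremsstrahlung and loop-induced
gauge boson pairs. For dark matter well above the weak scale and coupled to
lepton doublets, $3.3\times10^{-5}\le a_g/b\le1.3\times10^{-2}$ at leading
order, whatever the number, masses and flavor couplings of the mediators.
Final states with a $W$ or $Z$ therefore dominate over $\ell\ellbar$ in the
Galactic halo in every such model. We also calculate the emission of two
Higgs or longitudinal gauge bosons. Unlike single emission, this process
does not decouple at large dark matter mass, and it overtakes single
emission above $1.6$~TeV for a degenerate mediator and $3.0$~TeV for a heavy
one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gravitational observations leave little doubt that dark matter (DM) exists,
but they do not tell us what it is~\cite{reviews}. If it is a particle which
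annihilates, the products may be sought among cosmic rays, gamma rays and
neutrinos. To interpret such searches one must know which final states are
produced, and how the rate today is related to the rate which fixed the
relic abundance.

Both questions are delicate when the DM is a Majorana fermion $\chi$. Write
$v\sigma=a+bv^2+\cdots$, with $v$ the relative velocity.\footnote{Our $v$ is
twice the single-particle velocity used in the rate formulas of
Refs.~\cite{BDJW,LuoYou}.} For $\chi\chi\to\ell\ellbar$, chiral symmetry
makes the $s$-wave term $a$ proportional to $m_\ell^2$~\cite{Goldberg}.
Freeze-out is then governed by $b$, whose effect in the halo is reduced by
$v^2\sim10^{-6}$. Processes of higher order in the couplings can easily
compete, as was first found for photon bremsstrahlung~\cite{photon}.

Bell, Dent, Jacques and Weiler~\cite{BDJW} proposed that $W/Z$
bremsstrahlung is the dominant channel, so that antiprotons are produced
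even by leptophilic DM. As their erratum explains, the $s$-wave amplitude
cancels at order $M_\eta^{-2}$, where $M_\eta$ is the mass of the exchanged
scalar. The corrected amplitude begins at order
$M_\eta^{-4}$~\cite{revisited,Ciafaloni,GIV1}, and the three-body channel
dominates only if $M_\eta$ is within a modest factor of $M_\chi$. Barger,
Keung and Marfatia~\cite{BKM} wrote this amplitude compactly in terms of the
field strength, and the associated dimension-eight operators were classified
in Ref.~\cite{DeSimone}. Further contributions come from longitudinal $W$
emission when the mediator doublet is split~\cite{GIV1,GIV2}, and from Higgs
emission~\cite{LuoYou}. Both of these decouple at large $M_\chi$. The
three-body rates are now known for a general neutralino~\cite{BCGG}.

A second source of $s$-wave annihilation is the one-loop production of two
gauge bosons~\cite{loops}, which for a heavy mediator is fixed by the chiral
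anomaly~\cite{Rudaz,photon}. Ibarra, Totzauer and Wild~\cite{ITW} compared
the loop and three-body channels for a single mediator. They found that the
loops take over at $M_\eta\sim3M_\chi$ for a coupling to right-handed
electrons. The single-mediator models are reviewed in
Ref.~\cite{GIVreview}.

These calculations treat one radiated boson and a fixed set of mediators.
They do not tell us what happens when more bosons are radiated. Nor do they
tell us how far interference among many mediators can raise or lower the
rate. In this paper we address both points for singlet Majorana DM with
arbitrary chirality-conserving scalar mediators.

We first derive an identity, Eq.~(\ref{force}), for the $s$-wave amplitude
with any number of bosons. Its simplest case is the amplitude of
Ref.~\cite{BKM}. We then prove that the ratio of $s$-wave to $p$-wave rates
is confined to the window of Eq.~(\ref{window}), which is our main result.
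Its lower edge is well above $v^2$. The conclusion of Ref.~\cite{BDJW}, that
$W$ and $Z$ production dominates, therefore holds with no restriction on the
mediator spectrum once loops are counted. This lower bound is of a different
kind from the unitarity bounds on gamma ray lines~\cite{unitarity}, which
use an absorptive part that vanishes here. Finally, we calculate a four-body
channel which replaces Higgs and longitudinal $W$ bremsstrahlung at TeV
masses. To our knowledge the identity, the bounds and the four-body rate are
new. The single-mediator two- and three-body rates which appear along the
way are known, and we use them as checks.

In Section~\ref{sec:ward} we define the models and derive the identity. In
Section~\ref{sec:lifting} we use it to obtain the rates for an arbitrary
mediator sector, and in Section~\ref{sec:bounds} we bound them.
Section~\ref{sec:four} treats the four-body process, and
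Section~\ref{sec:conclusion} concludes. Three Appendices contain the
supporting calculations.

\section{Understanding Suppression using a Ward Identity}
\label{sec:ward}

In this section we show that a Majorana pair at rest can annihilate to light
fermions only if a force acts on the exchanged scalar.

\subsection{The Class of Models}

Let $\psi=P_L\psi$ collect the light Standard Model fermions, with
right-handed fields represented by their conjugates. Let $\eta$ collect any
finite number of complex scalars. We write
$\Pi_\mu=i\partial_\mu+\mathcal A_\mu$, where $\mathcal A_\mu$ is the
matrix-valued gauge field with the couplings $g_a$ included. The Lagrangian
contains
\begin{equation}
\mathcal L\supset\bar\psi\slashed\Pi\psi-\eta^\dagger K\eta
-\left(\eta^\dagger f\,\bar\chi\psi+{\rm h.c.}\right),
\qquad K=\MM(\phi)-\Pi^2 .
\label{lagr}
\end{equation}
Here $f$ is a complex matrix from fermion space to mediator space. It is
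restricted only by gauge invariance, $T^af=ft^a$, where $T^a$ and $t^a$ are
the generators acting on $\eta$ and $\psi$. The mass matrix $\MM(\phi)$ is a
Hermitian, gauge-covariant function of the four real Higgs fields $\phi_a$,
whose vacuum value is $v_0=246$~GeV. Mediators in different electroweak
multiplets may mix. The model of Ref.~\cite{CMS}, used in Ref.~\cite{BDJW},
is the case of a single doublet.

We define the matrix $\mu=\MM(\langle\phi\rangle)/M_\chi^2$, and let
$[\mu_-,\mu_+]$ be any interval with $\mu_-\ge1$ that contains its
eigenvalues. The mediators are heavier than the stable $\chi$, so
$[1,\infty]$ is always allowed.

The fermions are taken to be massless. Equation~(\ref{lagr}) is then
invariant under a common phase rotation of $\psi$ and $\eta$. This chiral
symmetry is what makes the models helicity suppressed. It excludes
left--right sfermion mixing, which would restore the two-body
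$s$-wave~\cite{Kumar}. Each channel is calculated at its leading order in
the couplings.

\subsection{The $s$-wave Amplitude with Any Number of Bosons}

Integrating out $\eta$ gives the interaction
$(\bar\psi\chi)f^\dagger Gf(\bar\chi\psi)$, where $G=K^{-1}$. All tree
amplitudes of order $f^2$ are generated by evaluating this interaction on
perturbative solutions of the classical Standard Model field
equations~\cite{trees}. In particular, $\psi$ and $\bar\psi$ obey the
massless Dirac equation in the field $\mathcal A_\mu$. Final state radiation
is contained in $\psi$ and $\bar\psi$, radiation from the mediator in $G$,
and boson self-interactions in $\mathcal A_\mu$ and $\phi$.

At $v=0$ both DM particles have momentum $k=(M_\chi,\vec0)$, and Fermi
statistics selects the spin singlet. In this state $u\bar v$ is replaced by
$(\slashed k+M_\chi)\gamma_5/\sqrt2$~\cite{KKS}. The $t$- and $u$-channel
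graphs contribute equally, and the chiral projectors remove the $M_\chi$
term. Omitting an overall phase and the momentum delta function, we have
\begin{equation}
\amp=\sqrt2\int d^4x\;\bar\psi\,\slashed k\,\Op\,\psi,\qquad
\Op=E\,f^\dagger Gf\,E,\qquad E=e^{-ik\cdot x}.
\label{start}
\end{equation}
The spin-averaged rate is
\begin{equation}
a=\frac1{16M_\chi^2}\int d{\rm Lips}\,\sum|\amp|^2 .
\label{rate}
\end{equation}

Now commute $\Pi_\mu$ through $\Op$. It passes through $f$ by gauge
invariance, while $[\Pi_\mu,E]=k_\mu E$ and $[\Pi_\mu,G]=-G[\Pi_\mu,K]G$.
Thus
\begin{equation}
[\Pi_\mu,\Op]=2k_\mu\Op-Ef^\dagger G\,[\Pi_\mu,K]\,GfE .
\label{comm}
\end{equation}
Contract this with $\gamma^\mu$ and place it between $\bar\psi$ and $\psi$.
Since $\Op$ carries no Dirac indices, the left side vanishes by the two
Dirac equations. The first term on the right has the form of
Eq.~(\ref{start}). We obtain
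\begin{equation}
\amp=\frac1{\sqrt2}\int d^4x\;
\bar\psi\,\gamma^\mu Ef^\dagger G\,[\Pi_\mu,K]\,GfE\,\psi,
\qquad
[\Pi_\mu,K]=iD_\mu\MM-i\{\mathcal F_{\mu\nu},\Pi^\nu\},
\label{force}
\end{equation}
where $[\Pi_\mu,\Pi_\nu]=i\mathcal F_{\mu\nu}$ and
$D_\mu\MM=\partial_\mu\MM-i[\mathcal A_\mu,\MM]$.

The inserted operator is the force on the mediator: the gradient of its
squared mass together with the Lorentz force. No expansion in masses or in
the number of bosons has been made. Three facts follow at once.
\begin{itemize}
\item If no boson is emitted there is no force, and the $s$-wave vanishes.
This is the helicity suppression.
\item Every term in Eq.~(\ref{force}) contains at least two mediator
propagators. For heavy mediators with fixed Higgs couplings, the tree
amplitude is of order $M_\eta^{-4}$ or smaller at every multiplicity. The
cancellation at order $M_\eta^{-2}$, found for one boson in
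Refs.~\cite{revisited,Ciafaloni}, cannot be undone by multiple $W/Z$
emission.
\item In a one-boson amplitude the boson must come from the force. The poles
of final state radiation are then absent, for any masses and mixings.
\end{itemize}

\section{Lifting the Suppression with an Arbitrary Mediator Sector}
\label{sec:lifting}

Amplitudes are matrices in the space of final state fermions, and the sum
over species gives the norm $\|Z\|^2=\Tr Z^\dagger Z$. Our reference rate is
the $p$-wave coefficient for $\chi\chi\to\psi\bar\psi$. It is shown in
Appendix~\ref{app:pwave} to be
\begin{equation}
b=\frac{\|X\|^2+\|Y\|^2}{96\pi M_\chi^2},\qquad
X=f^\dagger\frac1{\mu+1}f,\qquad
Y=f^\dagger\frac{\mu-1}{(\mu+1)^2}f .
\label{b}
\end{equation}

\subsection{Gauge Boson Emission}

Let the fermion, antifermion and boson have momenta $p_1$, $p_2$ and $q$. We
define
\begin{equation}
z_{1,2}=1-\frac{E_{1,2}}{M_\chi},\qquad r=\frac{q^2}{4M_\chi^2},\qquad
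z_3=1+r-z_1-z_2 .
\end{equation}
The phase space is $d{\rm Lips}=M_\chi^2\,dz_1dz_2/32\pi^3$. We write
$\int_r$ for the integral over the physical region, $z_1z_2\ge r$ and
$z_{1,2,3}\ge0$. The two mediator lines carry momenta $p_1-k$ and $k-p_2$,
so their propagators are $(M_\chi^2d_j)^{-1}$ with $d_j=\mu+1-2z_j$. The
mediator sector enters only through
\begin{equation}
S[O]=f^\dagger d_1^{-1}\,O\,d_2^{-1}f ,
\end{equation}
where $O$ is the coupling matrix of the boson.

Consider a real gauge field $V=W^1,W^2,Z$ or $\gamma$, with Hermitian
coupling matrix $gT$ and outgoing polarization $\epsilon$. Put
$\mathcal A_\mu=gT\epsilon_\mu e^{iq\cdot x}$ in Eq.~(\ref{force}). With
$J^\mu=\bar u(p_1)\gamma^\mu P_Lv(p_2)$ and $\Delta=p_1-p_2$, we find
\begin{equation}
\amp_V=\frac1{\sqrt2M_\chi^4}\Big\{
S[gT]\,\big[(q\cdot J)(\epsilon\cdot\Delta)-(q\cdot\Delta)(\epsilon\cdot J)\big]
-iM_VS[A_V]\,(\epsilon\cdot J)\Big\}.
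\label{ampV}
\end{equation}
The Hermitian matrix $A_V=ig[T,\MM]/M_V$ is, up to a sign, the coupling
$\partial\MM/\partial\phi$ of the corresponding Goldstone boson. It is absent
for the photon.

To square the amplitude we need $J\cdot\Delta=0$ and
\begin{equation}
J\cdot J^*=2\Delta^2=-8M_\chi^2z_3,\quad
q\cdot\Delta=2M_\chi^2(z_2-z_1),\quad
|q\cdot J|^2=16M_\chi^4(z_1z_2-r).
\end{equation}
The first term of Eq.~(\ref{ampV}) vanishes for $\epsilon\to q$, so only the
second contributes to the $q^\mu q^\nu/M_V^2$ part of the polarization sum.
Writing $S_T=S[gT]$ and $S_A=S[A_V]/M_\chi$, we obtain
\begin{equation}
a_V=\frac1{32\pi^3M_\chi^2}\int_r\Big\{
z_3\big\|(z_1-z_2)S_T-i\sqrt r\,S_A\big\|^2
+(z_1z_2-r)\Big[2z_3\|S_T\|^2+\tfrac12\|S_A\|^2\Big]\Big\}.
\label{aV}
\end{equation}
This is exact in $M_V$ and in all mediator masses and mixings.

When $A_V=0$ the integrand is $z_3(z_1^2+z_2^2-2r)\|S_T\|^2$, which for one
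mediator is Eq.~(4) of Ref.~\cite{BKM}. For a heavy doublet with splitting
$\delta\mu$, and $r\to0$, the last term multiplies the $W$ rate by
$1+\frac58\,\delta\mu^2M_\chi^2/M_W^2$, as in Eq.~(2.7) of Ref.~\cite{GIV2}.

For $M_\chi\gg M_W$ the two couplings in Eq.~(\ref{aV}) no longer interfere.
The transverse rate, summed over gauge bosons, is then
\begin{equation}
a_T=\frac1{32\pi^3M_\chi^2}\int_0z_3(z_1^2+z_2^2)\sum_a\|S[g_aT^a]\|^2 .
\label{aT}
\end{equation}

\subsection{Higgs and Longitudinal $W/Z$ Emission}

For a scalar $\phi_a$ with coupling $A_a=\partial\MM/\partial\phi_a$,
Eq.~(\ref{force}) gives
\begin{equation}
\amp_a=-\frac{q\cdot J}{\sqrt2M_\chi^4}\,S[A_a],\qquad
a_S=\frac1{64\pi^3M_\chi^4}\sum_a\int_r(z_1z_2-r)\,\|S[A_a]\|^2 .
\label{aS}
\end{equation}
The Higgs term is exact in the Higgs mass, and for one mediator it is the
rate of Ref.~\cite{LuoYou}. The three Goldstone terms coincide with the last
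term of Eq.~(\ref{aV}). For $M_\chi\gg M_W$ the full three-body rate is
therefore $a_T+a_S$.

\subsection{Gauge Boson Pairs}

Closing the fermion line gives $\chi\chi\to VV$. In Appendix~\ref{app:loop}
we show that Eq.~(\ref{comm}) reduces this amplitude to a single convergent
box integral. For massless bosons whose generators commute with $\mu$,
\begin{equation}
a_{VV}=\frac1{256\pi^3M_\chi^2}\sum_{a,b}\alpha_a\alpha_b
\left|\Tr\big[t^at^bf^\dagger L(\mu)f\big]\right|^2 ,
\label{aVV}
\end{equation}
where $\alpha_a=g_a^2/4\pi$ and
\begin{equation}
L(\mu)={\rm Li}_2\Big(\frac1\mu\Big)-{\rm Li}_2\Big(-\frac1\mu\Big)
=2\sum_{n\ {\rm odd}}\frac1{n^2\mu^n}
\label{L}
\end{equation}
is the known loop function~\cite{loops,GIVreview}. Equation~(\ref{aVV}) holds
for photons at any $M_\chi$. It holds for all the electroweak bosons in the
limit $v_0/M_\chi\to0$, which we call the symmetric limit.

\section{Sharp Bounds on the Unsuppressed Rate}
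\label{sec:bounds}

The rates above depend on arbitrarily many parameters. We now show that,
once they are divided by $b$, their extreme values are those of a mediator
sector with a single mass.

\subsection{Bounds on Bremsstrahlung}

We use two elementary facts. First, if two real functions satisfy
$h_1\le h_2$ on $[\mu_-,\mu_+]$, then
$f^\dagger h_1(\mu)f\le f^\dagger h_2(\mu)f$ as Hermitian matrices. Second,
$0\le Z_1\le Z_2$ implies $\|Z_1\|\le\|Z_2\|$, because
$\Tr[(Z_2-Z_1)(Z_2+Z_1)]\ge0$.

The function $\rho=(\mu-1)/(\mu+1)$ is non-negative and increasing, so
$\rho_-X\le Y\le\rho_+X$. Equation~(\ref{b}) then gives
\begin{equation}
\frac{(1+\mu_+)^2}{1+\mu_+^2}\;\le\;\frac{\|X\|^2}{48\pi M_\chi^2\,b}
\;\le\;\frac{(1+\mu_-)^2}{1+\mu_-^2}.
\label{Xb}
\end{equation}

Now let $O_a$ be any Hermitian matrices with $\sum_aO_a^2\le c$. They need
not commute with $\mu$. Put $R_j=d_j^{-1}ff^\dagger d_j^{-1}$. The
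Cauchy--Schwarz inequality gives
\begin{equation}
\sum_a\|S[O_a]\|^2=\sum_a\Tr[R_1O_aR_2O_a]
\le\prod_{j=1,2}\Big(\Tr\Big[R_j^2\sum_aO_a^2\Big]\Big)^{1/2}
\le c\,\|R_1\|\,\|R_2\| .
\label{CS}
\end{equation}
By cyclicity of the trace, $\|R_j\|=\|f^\dagger d_j^{-2}f\|$. Since
$0\le z_j\le1$, the function $(\mu+1)/d_j^2$ decreases with $\mu$, and hence
\begin{equation}
\|R_j\|\le\frac{\mu_-+1}{d_j(\mu_-)^2}\,\|X\| .
\end{equation}
Combining this with Eqs.~(\ref{Xb}) and (\ref{CS}), we arrive at
\begin{equation}
\sum_a\|S[O_a]\|^2\le48\pi M_\chi^2\,b\,c\;w(\mu_-),\qquad
w(\mu)\equiv\frac{(1+\mu)^4}{(1+\mu^2)\,d_1^2d_2^2}.
\label{upper}
\end{equation}

There is a matching lower bound if the $O_a$ commute with $\mu$, and
$O_af=fo_a$ for Hermitian $o_a$ with $\sum_ao_a^2=c$. This is the case for
the gauge couplings of one type of fermion multiplet when the mediator
multiplets are unsplit. The sum then equals
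$c\,\|f^\dagger(d_1d_2)^{-1}f\|^2$. The function $(\mu+1)/d_1d_2$ is also
decreasing, so Eq.~(\ref{Xb}) gives
\begin{equation}
w(\mu_+)\;\le\;\frac{\sum_a\|S[O_a]\|^2}{48\pi M_\chi^2\,b\,c}
\;\le\;w(\mu_-).
\label{both}
\end{equation}
Equations~(\ref{upper}) and (\ref{both}) hold at each point of phase space
and for any boson mass. They bound the energy spectra as well as the total
rates.

To integrate them for $M_\chi\gg M_W$, we define
\begin{equation}
\kappa_T(\mu)=6\int_0z_3(z_1^2+z_2^2)\,w(\mu),\qquad
\kappa_S(\mu)=12\int_0z_1z_2\,w(\mu).
\end{equation}
Their limiting values are listed in Table~\ref{tab:kappa}. Let $C_{\max}$ be
the largest eigenvalue of $\sum_a\alpha_aT^aT^a$, and $A_{\max}^2$ that of
$\sum_aA_a^2$. Equations~(\ref{aT}), (\ref{aS}) and (\ref{upper}) with
$\mu_-=1$ give
\begin{equation}
\frac{a_T}b\le(21-2\pi^2)\,\frac{C_{\max}}\pi,\qquad
\frac{a_S}b\le(\pi^2-6)\,\frac{A_{\max}^2}{16\pi^2M_\chi^2}.
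\label{ceilings}
\end{equation}
These hold for arbitrary mixing among the mediators. They become equalities
for one unsplit multiplet with $\mu\to1$, so the constants cannot be
improved.

\begin{table}[t]
\caption{Limiting values of the functions which control the ratio of
$s$-wave to $p$-wave rates. The phase space integrals are evaluated in
Appendix~\ref{app:integrals}.}
\label{tab:kappa}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Final state & Function & $\mu=1$ & $\mu\gg1$\\
\hline\hline
$\ell\ellbar$ and a transverse boson & $\kappa_T$ & $21-2\pi^2$ & $1/(5\mu^2)$\\
$\ell\ellbar$ and a Higgs or longitudinal boson & $\kappa_S$ & $\pi^2-6$ & $1/(2\mu^2)$\\
$\ell\ellbar$ and two Higgs or longitudinal bosons & $\kappa_{SS}$ & $2\pi^2-18$ & $1/(15\mu^2)$\\
Two gauge bosons & $\kappa_{VV}$ & $3\pi^4/32$ & $3/4$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{The Allowed Window}

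We now work in the symmetric limit. Suppose that $\chi$ couples to $N_f$
flavors of one fermion multiplet of dimension $n$, and define
\begin{equation}
C_1=\sum_a\alpha_at^at^a,\qquad
C_2=\frac1n\sum_{a,b}\alpha_a\alpha_b\,\big(\tr_n t^at^b\big)^2 ,
\end{equation}
where $\tr_n$ runs over one multiplet. For lepton doublets,
$C_1=(3\alpha_2+\alpha_Y)/4$ and $C_2=(3\alpha_2^2+\alpha_Y^2)/8$. For
right-handed leptons, $C_1=\alpha_Y$ and $C_2=\alpha_Y^2$.

Each of $X$, $Y$ and $f^\dagger L(\mu)f$ is the unit matrix in gauge space
times a non-negative matrix in flavor space. We call the flavor matrices
$\hat X$, $\hat Y$ and $\hat L$. Equations~(\ref{b}) and (\ref{aVV}) give
\begin{equation}
\frac{a_{VV}}b=\frac{3C_2}{8\pi^2}\,
\frac{(\tr\hat L)^2}{\|\hat X\|^2+\|\hat Y\|^2}.
\end{equation}
All mediators contribute to $\tr\hat L$ with the same sign, whatever the
phases in $f$. This is why the loop cannot be cancelled.

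By the series in Eq.~(\ref{L}), $(\mu+1)L(\mu)$ decreases from $\pi^2/2$ at
$\mu=1$ to $2$ at infinity. The ratio $\tr\hat L/\tr\hat X$ therefore lies
between the values of this function at $\mu_+$ and $\mu_-$. Since
$\hat X\ge0$, we also have
$\|\hat X\|^2\le(\tr\hat X)^2\le N_f\|\hat X\|^2$. Using Eq.~(\ref{Xb}), we
find
\begin{equation}
\frac{C_2}{\pi^2}\,\kappa_{VV}(\mu_+)\le\frac{a_{VV}}b
\le N_f\frac{C_2}{\pi^2}\,\kappa_{VV}(\mu_-),\qquad
\kappa_{VV}(\mu)\equiv\frac{3(1+\mu)^4L(\mu)^2}{16(1+\mu^2)}.
\end{equation}

Adding the bremsstrahlung bounds of Eq.~(\ref{both}), we obtain our main
result. The rate $a_g=a_T+a_{VV}$ obeys
\begin{equation}
\frac{C_1}\pi\kappa_T(\mu_+)+\frac{C_2}{\pi^2}\kappa_{VV}(\mu_+)
\;\le\;\frac{a_g}b\;\le\;
\frac{C_1}\pi\kappa_T(\mu_-)+N_f\frac{C_2}{\pi^2}\kappa_{VV}(\mu_-).
\label{window}
\end{equation}
Both bounds are sharp. The lower one is attained by one mediator multiplet
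at $\mu_+$. The upper one is attained by $N_f$ multiplets at $\mu_-$ with
flavor-universal couplings. If nothing is known about the spectrum,
Eq.~(\ref{window}) becomes
\begin{equation}
\frac{3C_2}{4\pi^2}\;\le\;\frac{a_g}b\;\le\;
(21-2\pi^2)\frac{C_1}\pi+\frac{3\pi^2}{32}N_fC_2 .
\label{universal}
\end{equation}
With $\alpha_2=0.0338$, $\alpha_Y=0.0102$ and $N_f=3$, and rounding outward,
\begin{align}
3.3\times10^{-5}&\le a_g/b\le1.3\times10^{-2}&&\text{(lepton doublets)},
\label{numL}\\
7.9\times10^{-6}&\le a_g/b\le4.4\times10^{-3}&&\text{(right-handed leptons)}.
\label{numR}
\end{align}

Other channels can only add to the rate, so the lower bounds also apply to
the total $a$. If $\chi$ couples to several types of multiplet, the cross
terms in Eq.~(\ref{aVV}) are non-negative, and the lower bounds on the rates
add. Hence $a\ge7.9\times10^{-6}\,b$ for every leptophilic model in our
class.

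For lepton doublets, $a_g$ exceeds the two-body rate $bv^2$ by at least a
factor of $33\,(10^{-3}/v)^2$. Photon bremsstrahlung is a fraction
$\alpha/2C_1\simeq14\%$ of $a_T$, and $\gamma\gamma$ is a fraction
$\alpha^2/2C_2\simeq7\%$ of $a_{VV}$. At least $85\%$ of these annihilations
thus contain a $W$ or $Z$.

One lower bound survives outside the symmetric limit, because electric
charge always commutes with $\mu$. Apply $L\ge2/(\mu+1)$ and $0\le Y\le X$ to
the charged lepton block of Eqs.~(\ref{b}) and (\ref{aVV}). This gives
\begin{equation}
a_{\gamma\gamma}\ge\frac{3\alpha^2}{4\pi^2}\,b_{\ell^+\ell^-}
\simeq4\times10^{-6}\,b_{\ell^+\ell^-}
\label{line}
\end{equation}
for any $M_\chi\gg m_\ell$, and any splitting or mixing allowed by
Eq.~(\ref{lagr}).

\subsection{When Bremsstrahlung is the Largest Channel}

For one mediator, $a_T=a_{VV}$ at the value $\mu_*$ for which
$\pi C_1\kappa_T=C_2\kappa_{VV}$. The series in Eqs.~(\ref{L}) and
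(\ref{series}) give $\sqrt{\mu_*}\simeq2.6$ for lepton doublets and $2.9$ for
right-handed leptons. The latter agrees with Ref.~\cite{ITW}.

The same number controls the general case. We show in
Appendix~\ref{app:integrals} that $d_1d_2L$ is at least its value at $\mu_*$
when $\mu\ge\mu_*$, and at most that value when $\mu\le\mu_*$. If
$\mu_-\ge\mu_*$, it follows that
\begin{equation}
f^\dagger(d_1d_2)^{-1}f\le\frac{f^\dagger L(\mu)f}{(d_1d_2L)_{\mu_*}} .
\end{equation}
Together with $\|\hat L\|\le\tr\hat L$, this bounds $a_T/a_{VV}$ by its
single-mediator value at $\mu_*$, which is unity. Thus transverse
bremsstrahlung can exceed the loop rate only if some mediator is lighter
than $\sqrt{\mu_*}\,M_\chi$. If all mediators are lighter than this, the
matrix inequality is reversed, and $N_f\|\hat L\|^2\ge(\tr\hat L)^2$ gives
$a_T\ge a_{VV}/N_f$.

\section{Explicit Calculation of Two-Boson Emission}
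\label{sec:four}

Return to a single mediator doublet. Its renormalizable couplings to the
Higgs doublet $\Phi$ are
\begin{equation}
\MM=m^2+\lambda_0\,\Phi^\dagger\Phi
+\lambda_1\,(\Phi^\dagger\sigma^i\Phi)\,\sigma^i,\qquad
\bar\lambda^2\equiv\lambda_0^2+3\lambda_1^2 .
\end{equation}
For a singlet mediator one sets $\lambda_1=0$. The couplings $A_a$ are
proportional to $v_0$, and $\sum_aA_a^2$ equals $\bar\lambda^2v_0^2$ plus a
traceless matrix. To leading order in $v_0/M_\chi$,
\begin{equation}
\frac{a_S}b=\frac{\bar\lambda^2v_0^2}{16\pi^2M_\chi^2}\,\kappa_S(\mu).
\label{aSb}
\end{equation}
This is the decoupling noted in Refs.~\cite{LuoYou,BCGG}.

The force $D_\mu\MM$, however, does not vanish with $v_0$. It can create two
scalars at once, through
$\lambda_{ab}=\partial^2\MM/\partial\phi_a\partial\phi_b$. By the equivalence
theorem, the final state is a lepton pair with two bosons from among $h$,
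$W_L$ and $Z_L$.

The amplitude is that of Eq.~(\ref{aS}) with $A_a\to\lambda_{ab}$, where $q$
is now the momentum of the boson pair. Graphs with two trilinear scalar
vertices are smaller by $v_0^2/M_\chi^2$. Graphs in which a virtual gauge
boson creates the pair are part of the order-$\alpha$ correction to $a_T$.
They are odd in the relative momentum of the pair, so their interference
with our amplitude integrates to zero.

The phase space of the massless pair supplies the factor
\begin{equation}
\frac12\sum_{a,b}\int\frac{dq^2}{2\pi}\,\frac1{8\pi}
=\frac{M_\chi^2}{8\pi^2}\sum_{a,b}\int dr .
\end{equation}
At fixed $z_1,z_2\in[0,1]$, the variable $r$ runs from $\max(0,z_1+z_2-1)$ to
$z_1z_2$. Integrating $z_1z_2-r$ over this range gives the double
differential lepton spectrum,
\begin{equation}
\frac{da_{SS}}{dz_1dz_2}=
\frac{\big[\min\{z_1z_2,\,(1-z_1)(1-z_2)\}\big]^2}{1024\,\pi^5M_\chi^2}
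\sum_{a,b}\|S[\lambda_{ab}]\|^2 .
\label{spec4}
\end{equation}
This gives the contribution of the quartic couplings for any mediator
sector, and Eq.~(\ref{upper}) bounds it as before.

The second derivatives of $\Phi^\dagger\Phi$ and $\Phi^\dagger\sigma^i\Phi$
are four real symmetric $4\times4$ matrices. Each squares to unity, and they
are orthogonal under the trace. Hence
$\sum_{a,b}\lambda_{ab}^2=4\bar\lambda^2$, and
\begin{equation}
\frac{a_{SS}}b=\frac{\bar\lambda^2}{32\pi^4}\,\kappa_{SS}(\mu),\quad
\kappa_{SS}=6\int_0^1\!\!\int_0^1dz_1dz_2\,
\big[\min\{z_1z_2,(1-z_1)(1-z_2)\}\big]^2w(\mu).
\label{aSS}
\end{equation}
This $s$-wave rate involves no gauge coupling, no lepton mass and no power
of $v_0$.

Comparing with Eq.~(\ref{aSb}) and using Table~\ref{tab:kappa}, we find that
two-boson emission exceeds one-boson emission when
\begin{equation}
M_\chi>\pi v_0\sqrt{\frac{2\kappa_S}{\kappa_{SS}}}=
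\begin{cases}
\pi v_0\sqrt{(\pi^2-6)/(\pi^2-9)}\simeq1.6~{\rm TeV},&\mu\to1,\\[2pt]
\sqrt{15}\,\pi v_0\simeq3.0~{\rm TeV},&\mu\gg1 .
\end{cases}
\end{equation}
Above these masses, a three-body calculation misses most of the rate induced
by the Higgs couplings. For a degenerate mediator,
$a_{SS}/b\simeq5.6\times10^{-4}\,\bar\lambda^2$. At $\bar\lambda=2$ this is
one fifth of $a_T$ for lepton doublets, and more than half of $a_T$ for
right-handed leptons.

\section{Conclusions}
\label{sec:conclusion}

We have shown that the $s$-wave annihilation of singlet Majorana DM through
scalar exchange is governed by the force on the exchanged particle. One
identity gives the amplitudes for transverse, longitudinal and Higgs
bremsstrahlung, for gauge boson pairs, and for multiple emission. It leads
to a four-body channel which is the leading effect of the mediator's Higgs
couplings for multi-TeV DM.

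The resulting rates are tied to the $p$-wave coefficient by the sharp bounds
of Eq.~(\ref{window}). Adding mediators can neither cancel the $s$-wave nor
raise $a_g/b$ above its value for a degenerate spectrum. As an illustration,
take $b\approx2\times10^{-25}\,{\rm cm^3/s}$, which is typical of a $p$-wave
thermal relic when coannihilation is ignored. Equation~(\ref{numL}) then
places $a_g$ between about $7\times10^{-30}$ and
$3\times10^{-27}\,{\rm cm^3/s}$.

For leptophilic models with doublet couplings, the antiprotons pointed out
in Ref.~\cite{BDJW} cannot be avoided by any choice of mediator masses or
flavor structure. Heavy mediators merely exchange $W/Z$ bremsstrahlung for
$W$ and $Z$ pairs. A boost from an increased DM density multiplies all
channels equally and does not alter this conclusion.

Our results are of leading order in each channel, and we have not resummed
electroweak logarithms. The window~(\ref{window}) assumes $M_\chi\gg v_0$,
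although Eqs.~(\ref{force}), (\ref{aV}), (\ref{upper}) and (\ref{line}) do
not. Lepton masses add a two-body term of order $m_\ell^2/M_\chi^2$ to $a/b$.
This is negligible for $e$ and $\mu$, but for $\tau$ it can compete with the
lower bound below about a TeV. Finally, the bounds rely on the positivity of
scalar exchange, and need not hold if vector or $s$-channel mediators are
added.

\appendix

\section{The $p$-wave Rate}
\label{app:pwave}

Let $Z_t=f^\dagger(\MM-t)^{-1}f$, and define $Z_u$ similarly. The two-body
amplitude is
\begin{equation}
\amp=Z_t\,[\bar u(p_1)P_Ru(k_1)][\bar v(k_2)P_Lv(p_2)]
-Z_u\,[\bar u(p_1)P_Ru(k_2)][\bar v(k_1)P_Lv(p_2)] .
\end{equation}
Summing over spins and species, and using $s+t+u=2M_\chi^2$, gives
\begin{align}
\sum|\amp|^2&=(M_\chi^2-t)^2\|Z_t\|^2+(M_\chi^2-u)^2\|Z_u\|^2
-2M_\chi^2s\,\Tr Z_tZ_u\nonumber\\
&=\big\|(M_\chi^2-t)Z_t-(M_\chi^2-u)Z_u\big\|^2+2(tu-M_\chi^4)\Tr Z_tZ_u .
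\end{align}
At threshold $t=u=-M_\chi^2$. There $Z_t=X/M_\chi^2$, and the derivative of
$(M_\chi^2-t)Z_t$ with respect to $t$ is $-Y/M_\chi^2$. To leading order in
$v$, we have $t-u=2M_\chi^2v\cos\theta$ and
$tu-M_\chi^4=M_\chi^4v^2\sin^2\theta$. Thus
\begin{equation}
\sum|\amp|^2=v^2\left(4\cos^2\theta\,\|Y\|^2+2\sin^2\theta\,\|X\|^2\right).
\end{equation}
Averaging over angles and multiplying by $1/(128\pi M_\chi^2)$ gives
Eq.~(\ref{b}). For one mediator and one fermion this is the familiar
$b=|f|^4(1+\mu^2)/[48\pi M_\chi^2(1+\mu)^4]$~\cite{GIVreview}.

\section{The Loop Amplitude from the Ward Identity}
\label{app:loop}

Contracting $\psi$ with $\bar\psi$ in Eq.~(\ref{start}) gives, up to a phase,
the functional trace $\sqrt2\,\Tr[\slashed k\,\Op P_L\slashed\Pi^{-1}]$. We
need its term of second order in $\mathcal A$. When the generators commute
with $\mu$, each mass eigenvalue contributes separately, with a real weight.
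The amplitude then conserves $CP$, and must be proportional to
\begin{equation}
\mathcal E=\varepsilon(q_1,\epsilon_1,q_2,\epsilon_2)\equiv
\varepsilon_{\mu\nu\rho\sigma}\,q_1^\mu\epsilon_1^\nu q_2^\rho\epsilon_2^\sigma .
\end{equation}
We take both polarizations orthogonal to both boson momenta.

A Levi-Civita tensor requires at least one boson on the fermion line. Such
graphs have superficial degree of divergence $-1$. The terms generated from
them by Eq.~(\ref{comm}) diverge at most logarithmically, so loop momenta
may be shifted and the trace is cyclic. The commutator then contributes
\begin{equation}
\Tr\big([\slashed\Pi,\Op]P_L\slashed\Pi^{-1}\big)=\Tr\big[\Op(P_L-P_R)\big]=0 .
\end{equation}
One boson must therefore come from the force, and the other from the fermion
line.

Let boson 1 come from the force. The mediators then carry momenta
$l\pm q_1/2$, and the fermions $l\pm q_2/2$. The force vertex is
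$2[q_{1\mu}(\epsilon_1\cdot l)-\epsilon_{1\mu}(q_1\cdot l)]$, and the
$\gamma_5$ part of the Dirac trace is
$2\varepsilon^\mu(l,q_2,\epsilon_2)$ up to a phase. Exchanging the bosons
doubles the result. A mediator of mass $m$ thus contributes $4\sqrt2\,I$
times its couplings, where
\begin{equation}
I=\int\frac{d^4l}{(2\pi)^4}\,
\frac{(\epsilon_1\cdot l)\,\varepsilon(q_1,l,q_2,\epsilon_2)
-(q_1\cdot l)\,\varepsilon(\epsilon_1,l,q_2,\epsilon_2)}
{\prod_\pm(l\pm q_2/2)^2\,\big[(l\pm q_1/2)^2-m^2\big]} .
\end{equation}

Combine the mediator denominators with a parameter $\xi\in[-1,1]$ and the
fermion denominators with $\zeta\in[-1,1]$. Then combine the two pairs with
weights $1-y$ and $y$. After the shift
$l\to l-\frac12[(1-y)\xi q_1+y\zeta q_2]$, and with $q_1\cdot q_2=2M_\chi^2$,
\begin{equation}
I=3\,\mathcal E\int_0^1dy\,y(1-y)\left\langle\int\frac{d^4l}{(2\pi)^4}\,
\frac{l^2+y(1-y)\xi\zeta M_\chi^2}
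{\big[l^2-(1-y)(m^2+y\xi\zeta M_\chi^2)\big]^4}\right\rangle .
\end{equation}
The brackets denote the uniform average over $\xi$ and $\zeta$. The momentum
integral leaves a total derivative in $y$:
\begin{equation}
I=\frac{-i\,\mathcal E}{32\pi^2M_\chi^2}\int_0^1dy\,\frac d{dy}
\left\langle\frac{y^2}{\mu+y\xi\zeta}\right\rangle
=\frac{-i\,\mathcal E}{64\pi^2M_\chi^2}\,L(\mu).
\end{equation}
In the last step we expanded in $1/\mu$, using
$\langle(\xi\zeta)^n\rangle=(n+1)^{-2}$ for even $n$ and zero for odd $n$.
The polarization sum is $\sum\mathcal E^2=8M_\chi^4$. The phase space is
$1/16\pi$ when the sum runs over ordered pairs $(a,b)$.
Equation~(\ref{rate}) then gives Eq.~(\ref{aVV}).

\section{Phase Space Integrals}
\label{app:integrals}

At $\mu=1$ we have $w=1/[2(1-z_1)^2(1-z_2)^2]$. We integrate over $z_2$, and
then expand the logarithm in powers of $1-z_1$. This gives
\begin{align}
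\kappa_T(1)&=6\int_0^1dz\,\frac{z^2(z-1-\ln z)}{(1-z)^2}
=12\sum_{n\ge2}\frac1{n^2(n^2-1)}=21-2\pi^2,\\
\kappa_S(1)&=6\int_0^1dz\,\frac{1-z+z\ln z}{(1-z)^2}
=6\sum_{n\ge2}\frac1{n(n-1)^2}=\pi^2-6 .
\end{align}
In $\kappa_{SS}$ the integrand is constant for $z_1+z_2>1$, and this region
contributes $3/2$. Adding the other region,
\begin{equation}
\kappa_{SS}(1)=\frac32+3\int_0^1dz\,\frac{z-z^3+2z^2\ln z}{(1-z)^2}
=3-\kappa_T(1)=2\pi^2-18 .
\end{equation}

For $\mu\gg1$ we have $w\to\mu^{-2}$. The entries of Table~\ref{tab:kappa}
follow from $\int_0z_1^iz_2^jz_3^k=i!\,j!\,k!/(i+j+k+2)!$, and the two regions
contribute equally to $\kappa_{SS}$. As a check, both limits of
$\kappa_{SS}/\kappa_S$ are reproduced by integrating the Higgs emission
rates in Eqs.~(A.3) and (A.4) of Ref.~\cite{LuoYou} over the squared Higgs
mass.

Expanding $d_1^{-2}d_2^{-2}$ in powers of $2z_j/(1+\mu)$ gives
\begin{equation}
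\kappa_T=\frac6{1+\mu^2}\sum_{n\ge0}c_n\Big(\frac2{1+\mu}\Big)^n,\qquad
c_n=\frac2{(n+5)!}\sum_{i+j=n}(i+1)\,(i+2)!\,(j+1)!\,.
\label{series}
\end{equation}
The first coefficients are $1/30$, $2/45$, $3/70$ and $31/840$.

It remains to compare $d_1d_2L$ with its value at $\mu_*$, where
$\mu_*\ge6$. Write it as the product of $d_1d_2/(1+\mu)^2$, which is
non-decreasing, and $h(\mu)=(1+\mu)^2L(\mu)$. From
$L'=-(2/\mu)\,{\rm artanh}(1/\mu)$ and $L\ge2/\mu$, we have
\begin{equation}
\frac{h'}h\ge\frac2{\mu+1}-{\rm artanh}\frac1\mu
\ge\frac2{\mu+1}-\frac\mu{\mu^2-1}=\frac{\mu-2}{\mu^2-1}.
\end{equation}
So $h$ increases for $\mu\ge2$. For $1\le\mu\le2$, the bound
$(1+\mu)L\le\pi^2/2$ gives $h\le3\pi^2/2$. This is less than $h(\mu_*)$,
because $h(\mu_*)\ge2(1+\mu_*)^2/\mu_*\ge49/3$. Hence $h(\mu)\le h(\mu_*)$ for
$\mu\le\mu_*$, and $h(\mu)\ge h(\mu_*)$ for $\mu\ge\mu_*$. The same is then
true of $d_1d_2L$.

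\end{document}
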